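\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle_\kappa}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Eliminating the Coherence Length\\[4pt]
from Exclusive Electroproduction\\[4pt]
of Vector Mesons off Nuclei}

\vspace{1cm}
{\large\bf ABSTRACT}
\end{center}

The coherence length $l_c$ gives the nuclear transparency a $Q^2$ dependence that imitates color transparency. We show that this dependence cancels if coherent and incoherent events are counted together with the weight $I_0(\kappa p_T)$, where $\kappa$ is fixed by the amplitudes on a free nucleon. The cancellation holds in the Glauber approximation at every $l_c$ and to all orders of multiple scattering. For equal production and elastic slopes the weighted transparency is $\sigma_{tot}^{VA}/A\sigma_{tot}^{VN}$, and it is the only linear observable free of $l_c$. A simpler version needs only the coherent cross section and the incoherent one at a single value of $t$.

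\section{The base line for color transparency in exclusive electroproduction of vector mesons}

A rise with $Q^2$ of the nuclear transparency in $\gamma^*A\to VX$ was proposed in \cite{knnz} as a signal of color transparency (CT). H\"ufner, Kopeliovich and Nemchik \cite{hkn} derived the Glauber formula for this reaction at finite coherence length and found that it produces such a rise without any CT. The HERMES experiment later observed this effect \cite{hermes1}.

Three remedies are in use. One can select events with fixed $l_c$, as proposed in \cite{hk}, developed in the dipole approach in \cite{knst} and carried out in \cite{hermes2}. This ties the photon energy to $Q^2$ and leaves a different base line in each bin of $l_c$. One can restrict the measurement to short $l_c$ \cite{kns,clas}. Or one can compute the effect in a model of the nucleus \cite{rpw,knst,cky}.

Here we construct an observable from which $l_c$ drops out, so that data at all coherence lengths share one base line. The starting point is a feature of the formula of \cite{hkn}: in the sum of the coherent and incoherent cross sections, the term containing $l_c$ is proportional to $\sigma_{in}^{VN}-\sigma_{el}^{VN}$. It would vanish for black nucleons. We show that a suitable weight in transverse momentum makes real nucleons act as black ones. To our knowledge the resulting sum rule and its single-$t$ version have not been given before.

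\section{Coherence length and the transverse momentum spectrum}

The coherence length is
\begin{equation}
l_c=\frac1q=\frac{2\nu}{Q^2+m_V^2}\ .
\end{equation}
For nucleons at positions $(\vec s_j,z_j)$ the production amplitude is \cite{hkn}
\begin{equation}
{\cal A}(\vec b)=\sum_j\gamma(\vec b-\vec s_j)\,e^{iqz_j}
\prod_{z_k>z_j}\bigl[1-\Gamma(\vec b-\vec s_k)\bigr]\ ,
\label{amp}
\end{equation}
where $\Gamma$ and $\gamma$ are the axially symmetric profiles for $VN\to VN$ and $\gamma^*N\to VN$. We denote their Fourier transforms by $f(p)$ and $g(p)$, where $\vec p$ is the transverse momentum of the meson and $t=-p^2$. We abbreviate $\sigma=\sigma_{tot}^{VN}$, $\sigma_{el}=\sigma_{el}^{VN}$ and $\sigma_N=\sigma(\gamma^*N\to VN)$.

Unless stated otherwise we use the approximations of \cite{hkn}. The meson decays outside the nucleus, nuclear final states are summed by closure, and
\begin{enumerate}
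\item[(a)] the profiles are real, so that $f(0)=\sigma/2$;
\item[(b)] the nuclear density $\rho$ varies little over the range of the profiles, and is taken at $\vec s_k=\vec b$ in every integral over $\vec s_k$ that contains a profile;
\item[(c)] the nucleons are independent and $A\gg1$.
\end{enumerate}
The further assumption $g=\lambda f$ of \cite{hkn} will be called the case of equal slopes. In general we put $\lambda=g(0)/f(0)$ and
\begin{equation}
\omega(p)=\frac{g^2}{4\pi^2}=\frac{d\sigma_N}{d^2p}\ ,\qquad
\chi(p)=\frac{f^2}{4\pi^2f(0)}=\frac2\sigma\frac{d\sigma_{el}}{d^2p}\ ,\qquad
\eta(p)=\frac{fg}{4\pi^2g(0)}\ .
\end{equation}
Let $\chi_n$ be the $n$-fold convolution of $\chi$, with $\chi_0=\delta^2(\vec p)$. At given $b$ we label a point by its optical depth from the back of the nucleus,
\[
\tau(z)=\frac\sigma2\int_z^\infty dz'\,\rho(b,z')\ ,\qquad
0\le\tau\le y(b)=\frac\sigma2\,T(b)\ ,
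\]
where $T(b)$ is the nuclear thickness.

The spectrum summed over all nuclear final states, including the ground state, is
\begin{equation}
\frac{d\sigma_A}{d^2p}=\sum_{n\ge0}\Bigl[\frac2\sigma\,D_n\;\omega*\chi_n
+\lambda^2R_n(q)\,\bigl(\chi_n-\eta*\chi_n\bigr)\Bigr]\ ,
\label{spec}
\end{equation}
with
\begin{align}
D_n&=\int d^2b\int_0^yd\tau\,e^{-2\tau}\,\frac{\tau^n}{n!}\ ,\\
R_n(q)&=2\int d^2b\int_0^yd\tau_1\int_0^{\tau_1}d\tau_2\,
\cos q(z_2-z_1)\;e^{-\tau_1-\tau_2}\,\frac{\tau_2^n}{n!}\ .
\label{Rn}
\end{align}
The coefficient of $\delta^2(\vec p)$ is the coherent cross section, $\sigma_{coh}=\lambda^2R_0(q)$.\footnote{The expansion in convolutions is the standard one of quasielastic scattering \cite{gm}. Rescattering series for vector mesons were studied at short $l_c$ in \cite{fms}, at infinite $l_c$ in \cite{ls}, and term by term at finite $l_c$ in \cite{rpw}.}

To derive (\ref{spec}), denote $\int d^2p\,e^{i\vec p\cdot\vec\delta}h(p)$ by $\tilde h(\delta)$. By closure this transform of the spectrum is
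\[
\Sigma(\delta)=\int d^2b\,\langle0|{\cal A}(\vec b+\vec\delta)\,{\cal A}^*(\vec b)|0\rangle\ .
\]
We integrate over the transverse position of each nucleon using (b).
\begin{itemize}
\item A nucleon that produces the meson in both amplitudes gives $\tilde\omega$.
\item If there are two different producers, at $z_1<z_2$, the first gives $\lambda\sigma/2$. The second also scatters the wave coming from the first, and gives
\begin{equation}
\int d^2s\,\gamma(\vec b-\vec s)\bigl[1-\Gamma(\vec b+\vec\delta-\vec s)\bigr]
=\frac{\lambda\sigma}2\,(1-\tilde\eta)\ .
\label{key}
\end{equation}
\item The nucleons between $z_1$ and $z_2$ scatter in one amplitude only. By (c) they combine to $e^{-(\tau_1-\tau_2)}$.
\item For a nucleon behind both producers the product of the two factors $1-\Gamma$, minus one, integrates to $-\frac\sigma2(2-\tilde\chi)$. These nucleons combine to $e^{-(2-\tilde\chi)\tau_2}$.
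\end{itemize}
Adding the two orderings of the producers, we obtain
\begin{align}
\Sigma(\delta)=\int d^2b\,\Bigl\{&\frac{2\tilde\omega}\sigma\int_0^yd\tau\,e^{-(2-\tilde\chi)\tau}\nonumber\\
&+2\lambda^2(1-\tilde\eta)\int_0^yd\tau_1\int_0^{\tau_1}d\tau_2\,
\cos q(z_2-z_1)\,e^{-\tau_1-\tau_2+\tilde\chi\tau_2}\Bigr\}\ .
\label{Sigma}
\end{align}
Expansion in powers of $\tilde\chi$ gives (\ref{spec}). For equal slopes and $\delta=0$ one has $\tilde\eta=\tilde\chi=2\sigma_{el}/\sigma$. The two terms of (\ref{Sigma}), divided by $A\sigma_N$, are then $Tr_1$ and $Tr_2$ of \cite{hkn}.

The coherence length enters only through the $R_n$. They vanish as $l_c\to0$ and obey
\begin{equation}
|R_n(q)|\le R_n(0)\le c_nR_0(0)\ ,\qquad
c_n=\frac{2y_0^n}{(n+2)!}\ ,\qquad y_0=\max_b y(b)\ .
\label{Rb}
\end{equation}
Indeed, the integration over $\tau_1$ at $q=0$ gives
\[
R_n(0)=2\int d^2b\int_0^yd\tau\,(y-\tau)\,\frac{\tau^n}{n!}
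\int_0^1d\theta\,e^{-2\tau-\theta(y-\tau)}\ .
\]
The last factor decreases with $\tau$, so it can only lower the mean of $\tau^n/n!$. With the weight $y-\tau$ alone that mean is $2y^n/(n+2)!$.

\section{Sum rule for coherent and incoherent electroproduction}

For an axially symmetric function $h$ define
\[
\av h=\int d^2p\,I_0(\kappa p)\,h(p)\ ,
\]
where $I_0$ is the modified Bessel function, and fix $\kappa$ by
\begin{equation}
\av\eta=1\ .
\label{kappa}
\end{equation}
We take $\gamma\ge0$ and $0\le\Gamma<1$, with $f$ and $g$ positive and falling faster than any exponential of $p$, as for the usual diffraction cone. Then $\av\eta$ grows monotonically and without bound from the value $\int\Gamma\gamma/\int\gamma<1$ at $\kappa=0$. Hence (\ref{kappa}) has exactly one positive root.

Our main result is that, at every $l_c$,
\begin{equation}
Tr_\kappa\equiv\frac{\av{d\sigma_A/d^2p}}{A\,\av{d\sigma_N/d^2p}}
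=\frac1{A\sigma_*}\int d^2b\,\bigl[1-e^{-\sigma_*T(b)}\bigr]\ ,
\label{main}
\end{equation}
where $\sigma_*=\sigma-\av{d\sigma_{el}/d^2p}$. For equal slopes $\eta=\chi$, so that $\sigma_*=\sigma/2$ and
\begin{equation}
\boxed{\ Tr_\kappa=\frac{\sigma_{tot}^{VA}}{A\,\sigma_{tot}^{VN}}\equiv Tr_0\ }
\label{main2}
\end{equation}
with $\sigma_{tot}^{VA}=2\int d^2b\,(1-e^{-y})$ the total meson--nucleus cross section.

For the proof, note that $I_0(\kappa p)$ is the angular average of $e^{\kappa p_x}$. Therefore $\av{h_1*h_2}=\av{h_1}\av{h_2}$.\footnote{Weighting with ordinary Bessel functions is used to factorize convolutions in semi-inclusive deep-inelastic scattering \cite{bgmp}. Our weight corresponds to an imaginary transverse separation, $\delta=i\kappa$.} The coefficient of each $R_n$ in (\ref{spec}) becomes $\lambda^2\av\chi^n(1-\av\eta)=0$. Weighting term by term is allowed because $D_n$ and $R_n$ fall factorially. What remains is
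\[
\frac2\sigma\,\av\omega\int d^2b\int_0^yd\tau\,e^{-(2-\av\chi)\tau}\ ,
\]
and division by $A\av\omega$ gives (\ref{main}).

The two limits illustrate (\ref{main2}). At $l_c=0$ the weighted yield at given $b$ is purely incoherent and equals $\lambda^2(1-e^{-y})$. At $l_c=\infty$ it splits into a coherent part $\lambda^2(1-e^{-y})^2$ and an incoherent part $\lambda^2(e^{-y}-e^{-2y})$, with the same sum. The opposite trends found in \cite{hkn} for the two reactions thus compensate exactly once the weight is applied.

\medskip
{\it Size of the weight.} Let $f\propto e^{Bt/2}$, $g\propto e^{B_\gamma t/2}$ and $\bar B=(B+B_\gamma)/2$. From $\int d^2p\,I_0(\kappa p)e^{-ap^2}=(\pi/a)e^{\kappa^2/4a}$ we find
\begin{equation}
\kappa^2=4\bar B\,\ln\frac{8\pi\bar B}\sigma\ ,\qquad
\sigma_*=\sigma-\sigma_{el}\,e^{\kappa^2/4B}\ ,\qquad
\sigma_{el}=\frac{\sigma^2}{16\pi B}\ .
\end{equation}
The $\rho$-meson values of \cite{hkn}, $\sigma=25$ mb and $B=B_\gamma=8$ GeV$^{-2}$, give $\kappa=6.0$ GeV$^{-1}$. If $B_\gamma$ shrinks with $Q^2$, then $\kappa$ decreases, $\sigma_*$ grows and $Tr_\kappa$ falls. This trend is opposite to that of CT.

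\medskip
{\it Nuclear structure.} Assumption (c) is not needed for the cancellation. For any $A$-body density satisfying (b), every term with two different producers contains the factor (\ref{key}), which the weight sets to zero. The other terms carry no phase. Their sum telescopes,
\[
\sum_j\delta^2(\vec b-\vec s_j)\prod_{z_k>z_j}\bigl[1-\sigma_*\delta^2(\vec b-\vec s_k)\bigr]
=\frac1{\sigma_*}\Bigl\{1-\prod_k\bigl[1-\sigma_*\delta^2(\vec b-\vec s_k)\bigr]\Bigr\}\ .
\]
At $\sigma_*=\sigma/2$ the ground-state average of the curly bracket is the elastic $VA$ profile. So (\ref{main2}) also holds at finite $A$ and in the presence of deformation or other long-range correlations.

\medskip
{\it Uniqueness.} Take equal slopes and any weight $W(p)$ whose moments $w_n=\int d^2p\,W\chi_n$ grow at most exponentially. By (\ref{spec}),
\begin{equation}
\int d^2p\,W\,\frac{d\sigma_A}{d^2p}
=\lambda^2\sum_{n\ge0}\bigl[w_{n+1}D_n+(w_n-w_{n+1})R_n(q)\bigr]\ .
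\label{W}
\end{equation}
This is independent of $l_c$ for all densities only if all $w_n$ are equal, and then it is a multiple of the sum rule. To see this, let $m$ be the first index with $w_m\ne w_{m+1}$ and multiply the density by a small factor $\varepsilon$. Since $R_n(0)$ is positive and of order $\varepsilon^{n+2}$, the term $n=m$ dominates the difference between $q=0$ and $q=\infty$.

Two consequences follow. A purely incoherent observable has $w_0=0$, so it cannot be free of $l_c$ unless it vanishes. Nor can any cut in $t$ achieve the exact cancellation, because a bounded weight has $|w_n|\le\zeta^n\sup|W|\to0$, where
\[
\zeta=\int d^2p\,\chi=\frac{2\sigma_{el}}\sigma<1\ .
\]

\medskip
{\it Incomplete samples.} The weight is positive. If the numerator of (\ref{main}) is restricted to any subset of events, for instance by cuts in $t$ or in missing energy, the right-hand side remains an upper bound at every $l_c$. An excess over it cannot be caused by the coherence length.

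\section{Electroproduction at a single value of $t$}

The sum rule gives a large weight to rare events at high $p$, where real amplitudes leave the diffraction cone. Most of the cancellation can be obtained inside the cone. Define
\[
Tr_{inc}(t)=\frac{d\sigma_{inc}/dt}{A\,d\sigma_N/dt}\ ,\qquad
Tr_{coh}=\frac{\sigma_{coh}}{A\sigma_N}\ ,
\]
and, for equal exponential slopes, form the combination
\begin{equation}
Tr_*=Tr_{inc}(t_*)+\frac{2\sigma_{el}}\sigma\,Tr_{coh}\ ,\qquad
|t_*|=\frac2B\,\ln\frac\sigma{\sigma_{el}}\ .
\label{one}
\end{equation}
The ordinary transparency depends on $l_c$ at first order in the nuclear thickness, whereas $Tr_*$ does so only at third order. For the $\rho$ meson, $|t_*|=0.46$ GeV$^2$ and $2\sigma_{el}/\sigma=0.32$.

The derivation works for any shape of the amplitudes. Choose $p_*\ne0$ with $\chi(p_*)=(\eta*\chi)(p_*)$. The term with $R_1$ in (\ref{spec}) vanishes there. The term with $R_0$ equals $-\eta(p_*)\sigma_{coh}$ and is cancelled by adding $\eta(p_*)\sigma_{coh}$. Only $R_n$ with $n\ge2$ remain, and $R_n/A$ is of order $T^{n+1}$. For exponential slopes the Gaussian convolution gives
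\[
|t_*|=\frac{B+\bar B}{B^2}\,\ln\frac{8\pi(B+\bar B)}\sigma\ ,\qquad
Tr_*=Tr_{inc}(t_*)+\frac{\sigma\,e^{(B-B_\gamma)t_*/2}}{8\pi B_\gamma}\,Tr_{coh}\ ,
\]
which reduces to (\ref{one}) at $B_\gamma=B$.

The remainder can be bounded at all $l_c$. For equal slopes $Tr_*$ is the expression (\ref{W}) divided by $A\lambda^2\sigma/2$, with $w_0=1$ and
\[
w_n=\frac{\chi_n(p_*)}{\chi(p_*)}
=\frac{\zeta^{n-1}}n\Bigl(\frac2\zeta\Bigr)^{2-2/n}\qquad(n\ge1)\ .
\]
Thus $w_1=w_2=1$, and $w_{n+1}/w_n\le(2\zeta^2)^{1/3}$ for $n\ge2$. For $\zeta<1/\sqrt2$ and $y_0\le6$, the $w_n$ decrease from $n=2$ on and the $c_n$ from $n=3$ on. Then (\ref{Rb}) gives
\begin{equation}
\bigl|Tr_*(l_c)-Tr_*(l_c=0)\bigr|\le
\Bigl[(1-w_3)\frac{y_0^2}{12}+w_3\frac{y_0^3}{60}\Bigr]\Delta\ ,\qquad
\Delta=\frac{2R_0(0)}{A\sigma}\ .
\label{b1}
\end{equation}
The $t$-integrated incoherent transparency has instead $w_0=0$ and $w_n=\zeta^{n-1}$, so that
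\begin{equation}
Tr_{inc}(l_c=0)-Tr_{inc}(l_c=\infty)\ge
\Bigl[1-(1-\zeta)\sum_{n\ge1}\zeta^{n-1}c_n\Bigr]\Delta\ .
\label{b2}
\end{equation}
For the $\rho$ meson $w_3=0.39$. With uniform spheres of radius $1.2A^{1/3}$ fm the two brackets take the following values.
\begin{center}
\begin{tabular}{lcccc}
 & $y_0$ & $Tr_{inc}$, at least & $Tr_*$, at most & reduction, at least\\ \hline
nitrogen & 1.0 & 0.753 & 0.0572 & 13\\
iron & 1.6 & 0.585 & 0.157 & 3.7
\end{tabular}
\end{center}

Higher orders can be removed with more points. For any $K$ distinct values $t_k$ the matrix $e^{Bt_k/n}$, $1\le k,n\le K$, is nonsingular, because a sum of $K$ real exponentials has at most $K-1$ zeros. A linear combination of the $Tr_{inc}(t_k)$ and $Tr_{coh}$ therefore has $w_0=\dots=w_K=1$, and depends on $l_c$ only from order $T^{K+1}$ on.

\section{Real part and finite range of the amplitudes}

We first drop assumption (a). Take equal slopes and $f(0)=\frac\sigma2(1-i\alpha)$, where $\alpha$ is the $t$-independent ratio of the real to the imaginary part of the $VN$ amplitude. Fix $\kappa$ by $\av{d\sigma_{el}/d^2p}=\sigma/2$. Then
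\begin{equation}
Tr_\kappa=Tr_0+\frac4{A\sigma}\int d^2b\int_0^yd\tau_1\int_0^{\tau_1}d\tau_2\,
e^{-\tau_1}\bigl(\alpha\sin\Phi+\alpha^2\cos\Phi\bigr)\ ,
\label{alpha}
\end{equation}
with $\Phi=q(z_2-z_1)-\alpha(\tau_1-\tau_2)$. This follows from the list of factors in section 2. The first producer now gives $\lambda\frac\sigma2(1-i\alpha)$. The second gives, after weighting, $\lambda^*[\frac\sigma2(1+i\alpha)-\frac\sigma2]$. The phases and the remaining nucleons give $e^{-\tau_1-i\Phi}$. The terms with a single producer are unchanged.

The mean of $\tau$ with weight $e^{-\tau}$ on $[0,y]$ is at most $y/2$. Hence
\begin{equation}
\frac4{A\sigma}\int d^2b\int_0^yd\tau\,\tau e^{-\tau}\le y_0\,Tr_0\ ,
\label{mean}
\end{equation}
and the correction in (\ref{alpha}) is at most $|\alpha|\sqrt{1+\alpha^2}\,y_0Tr_0$ in magnitude.

At moderate energies $\alpha$ is negative; \cite{rpw} use $\alpha=-0.2$ for the $\rho$ meson. For $\alpha\le0$ and any spherical density that does not increase with radius, the upper bound moves only at second order:
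\begin{equation}
Tr_\kappa\le(1+\alpha^2y_0)\,Tr_0\qquad\mbox{at every }l_c\ .
\label{ceil}
\end{equation}
For nitrogen this is a shift of 4\%.

By (\ref{mean}) it suffices to show that the integral of $e^{-\tau_1}\sin\Phi$ is not negative. Introduce $\xi=qz+|\alpha|(y/2-\tau)$, an odd increasing function of $z$, so that $\Phi=\xi_2-\xi_1$. The integral becomes $\int_0^\infty d\Phi\,G(\Phi)\sin\Phi$, where
\[
G(\Phi)=\int d\xi\,m(\xi)\,m(\xi+\Phi)\,e^{-\tau(\xi)}\ ,\qquad
m=\Bigl|\frac{d\tau}{d\xi}\Bigr|=\frac{\sigma\rho}{2q+|\alpha|\sigma\rho}\ .
\]
The function $m$ is even and does not increase with $|\xi|$. It is therefore a positive superposition of indicator functions of intervals $[-a,a]$. A pair of such intervals contributes to $G$ the integral of the nondecreasing function $e^{-\tau(\xi)}$ over $[-a,a]\cap[-a'-\Phi,a'-\Phi]$. As $\Phi$ grows from zero this set stays fixed, slides to the left or shrinks. So $G$ is nonnegative and nonincreasing, and each positive half-period of the sine outweighs the following negative one. This proves (\ref{ceil}).

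\medskip
Assumption (b) can be removed exactly at leading order in the thickness. Return to $\alpha=0$. If incoherent events are counted with a weight $W(p)$, count the coherent ones with
\begin{equation}
W_{coh}(k)=\frac1{g(k)}\int\frac{d^2p}{4\pi^2}\,W(p)\,g(p)\,f(|\vec p-\vec k|)\ .
\label{Wc}
\end{equation}
The two-nucleon term is then free of $l_c$ for any density and any range of the interaction.

To verify this, let $\rho(\vec k,q)$ be the Fourier transform of the density. At order $\rho^2$ the coherent spectrum is $g^2(k)|\rho(\vec k,q)|^2/4\pi^2$. The only incoherent term of this order that contains $q$ is the interference between production on one nucleon and production on another followed by scattering on the first. From (\ref{amp}) it equals (compare eq.~(16) of \cite{rpw})
\[
-\frac{g(p)}{4\pi^2}\int\frac{d^2k}{4\pi^2}\,f(|\vec p-\vec k|)\,g(k)\,|\rho(\vec k,q)|^2\ .
\]
With the weights $W$ and $W_{coh}$ the two contributions cancel at each $\vec k$.

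For equal exponential slopes, (\ref{Wc}) gives $W_{coh}=e^{Bk^2/4}I_0(\kappa k/2)$ in the sum rule, and a factor $I_0(Bp_*k)$ under the integral defining $Tr_{coh}$ in (\ref{one}). Both tend to unity for a narrow coherent peak.

\section{Excited intermediate states}

It remains to check that the weight does not remove CT along with the coherence length. We use the multichannel model of \cite{hk}, in which all amplitudes have a common shape, $f_{m\leftarrow m'}(p)=M_{mm'}f(p)$ with $M$ real. The states are the photon (index 0), the meson $V$ and its excitations. One has $M_{0m}=0$, $M_{VV}=1$ and $M_{V0}=\lambda$. For an excited state put
\[
q_m=\frac{Q^2+m_m^2}{2\nu}\ ,\qquad x_m=\frac{M_{Vm}M_{m0}}\lambda\ .
\]
The $V$ component of a newly produced packet is attenuated with the cross section $\sigma(1+\sum x_m)$, so full CT means $\sum x_m=-1$.

To first order in the thickness, both $Tr_\kappa$ and $Tr_*$ equal
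\begin{equation}
1-\frac{\sigma\langle T\rangle}4\Bigl[1+2\sum_mx_mF^2(q_m)
-\sum_{m,m'}x_mx_{m'}F^2(q_m-q_{m'})\Bigr]\ .
\label{ct}
\end{equation}
The sums run over excited states. Here $A\langle T\rangle=\int d^2b\,T^2$, and the longitudinal form factor \cite{bkmnz} is defined by $A\langle T\rangle F^2(q)=\int d^2b\,|\int dz\,\rho\,e^{iqz}|^2$.

For the derivation we use the evolution equation of \cite{hk} for the density matrix,
\[
\frac{dP}{dz}=-i[\hat q,P]-\frac\sigma2\rho\,(MP+PM^\dagger)+\sigma_{el}\,\rho\,MPM^\dagger\ ,
\]
with $\hat q={\rm diag}(0,q,q_m,\dots)$ and $P(-\infty)$ the projector on the photon. The coherent plus incoherent cross section is $\int d^2b\,P_{VV}(+\infty)$. The factor $\sigma_{el}$ is the overlap of the profiles in the amplitude and its conjugate. At separation $\delta$ it becomes $\frac\sigma2\tilde\chi$, and under the weight it becomes $\sigma/2$. The weighted density matrix therefore obeys
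\begin{equation}
\frac{dP}{dz}=-i[\hat q,P]+\frac\sigma2\rho\,\bigl[(1-M)P(1-M)^\dagger-P\bigr]\ .
\label{evol}
\end{equation}
Since $(1-M)_{VV}=0$, the $VV$ component integrates, to all orders, to
\begin{equation}
Tr_\kappa=\frac1{A\lambda^2}\int d^2b\int dz\,\rho\,e^{-\tau}
\sum_{m,m'\ne V}M_{Vm}\,P_{mm'}(z)\,M_{Vm'}\ .
\label{all}
\end{equation}
The photon term has $P_{00}=1$ and gives exactly $Tr_0$. Every other term contains a transition from an excited state to $V$. To first order in the density, (\ref{evol}) gives for excited states
\begin{align*}
P_{m0}&=-M_{m0}\,\frac\sigma2\int_{-\infty}^zdz_1\,\rho\,e^{-iq_m(z-z_1)}\ ,\\
P_{mm'}&=M_{m0}M_{m'0}\,\frac\sigma2\int_{-\infty}^zdz_1\,\rho\,e^{-i(q_m-q_{m'})(z-z_1)}\ .
\end{align*}
Inserting these in (\ref{all}) yields (\ref{ct}). At this order the spectrum contains only $\chi_0$, $\chi_1$ and $\chi_2$, so the result also holds for $Tr_*$.

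The form factor $F^2(1/l_c)$, which causes the imitation of CT in \cite{hkn}, is absent from (\ref{ct}). If all $x_m\le0$, both sums raise the transparency. The size of this signal still depends on the $q_m$, and at higher orders on $l_c$ through $V\to V'\to V$. The base line depends on neither.

Note that for one excited state at low energy, where $F^2(q_m)\to0$, eq.~(\ref{ct}) reduces to $1-\frac14\sigma\langle T\rangle(1-x^2)$. At $x=-1$ the first-order attenuation disappears even if the formation length is short. The ordinary transparency cannot approach unity in this regime \cite{hkn}. The difference arises because the weight enhances the chain $\gamma^*\to V'\to V$ with two incoherent collisions by the factor $1/\zeta$. This term measures $|x|$; the sign of $x$ becomes visible when $1/q_m$ is comparable with the nuclear radius.

\medskip

In summary, the coherence length cancels from the Glauber transparency when coherent and incoherent events are combined with the weight $I_0(\kappa p)$. The sum rule (\ref{main}) is exact within the approximations in which the coherence length effect was derived. The combination (\ref{one}) keeps most of the cancellation using data inside the diffraction cone.

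The cancellation is not exact for amplitudes with a real part, where the remainder is (\ref{alpha}). Finite-range corrections have been removed only at leading order in the thickness. We have not treated short-range correlations, Fermi motion or decay of the $\rho$ meson inside the nucleus \cite{fms,cky}, which must be included in an analysis of data at the lowest energies.

\end{document}
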